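\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\oo}[1]{\overline{#1}}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Bergman functions at one point]{Bergman functions at one point determine a smooth positive metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for a fixed volume form, a smooth positive metric on an ample line bundle is determined on the whole manifold by the Taylor series of its Bergman functions at a single point. No analyticity is assumed. When the Picard number is one and the polarization is primitive, the same data determine the manifold, the line bundle, the metric and the volume form, unless the Bergman functions are constant. We also treat the case where the volume form is that of the K\"ahler metric.
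\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected compact complex manifold of dimension $n\geq1$, and let $L\to X$ be a holomorphic line bundle with a smooth positive Hermitian metric $h$. In a local frame we write $|e_L|_h^2=e^{-\phi}$, so that $\omega=\frac{\sqrt{-1}}2\partial\bar\partial\phi$ is a K\"ahler form. Let $dV$ be a smooth positive volume form. Together, $h^k$ and $dV$ define an inner product on $H^0(X,L^k)$. We denote its Bergman kernel by $B_k$, and the expression of $B_k$ in the local frame by $K_k(z,w)$. The \emph{Bergman function} is
\[
\rho_k(z)=|B_k(z,z)|_{h^k}=K_k(z,z)e^{-k\phi(z)} .
\]
It does not change when $h$ is multiplied by a constant. Primes will refer to a second set of data.

A basic feature of $\rho_k$ is that it is almost local. Its asymptotic expansion in $k$ has local coefficients \cite{Ti,Ze,Ca,Lu}, so a change of $h$ away from a point $p$ changes $\rho_k(p)$ by $O(k^{-\infty})$. More precisely, if $dV$ is fixed and $\phi$ is replaced by $\phi+tv$, where $v$ vanishes near $p$, then
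\[
\frac{d}{dt}\Big|_{t=0}\rho_k(p)=k\int_X v(w)\,|B_k(p,w)|^2_{h^k}\,dV(w).
\]
The influence of distant points is thus governed by the off-diagonal decay of $B_k$. Following Christ \cite{Ch1}, Hezari and Xu \cite{HX} bounded this decay in terms of the regularity of $h$. At a fixed distance their bound is of the form $\exp(-ck^{s/(2s-1)})$ when $h$ is of Gevrey class $s$. In the opposite direction, Zelditch asked what these small quantities reveal about $h$; see \cite{Ch2}.

We study an exact form of this inverse problem and find that no information is lost. Our first result holds on every polarized manifold.

\begin{thm}\label{A}
Let $h,h'$ be smooth positive metrics on $L$, and use the same volume form for both. Suppose there is a point $p\in X$ at which $\rho_k$ and $\rho_k'$ have the same Taylor series for all large $k$. Then $h'$ is a constant multiple of $h$ on all of $X$.
\end{thm}

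If $\rho_k=\rho_k'$ is assumed on all of $X$, this follows from the leading term of the expansion and Calabi's uniqueness theorem. What is new is that one point suffices, although the metrics are only smooth.

The same data can identify the manifold. Call $L$ \emph{indecomposable} if its numerical class is not a sum of two nonzero nef classes of line bundles. This holds whenever $X$ has Picard number one and $L$ generates the N\'eron--Severi group modulo torsion. Examples are $\mathcal O(1)$ on projective space, or on any smooth complete intersection of dimension at least three.

\begin{thm}\label{B}
Let $(X,L,h,dV)$ and $(X',L',h',dV')$ be as above, with $L$ and $L'$ indecomposable. Let $F:(X,p)\to(X',p')$ be a germ of biholomorphism such that $\rho_k-\rho_k'\circ F$ vanishes to infinite order at $p$ for all large $k$. Then at least one of the following holds.
\begin{itemize}
\item[(i)] $F$ extends to a biholomorphism $X\to X'$ with $F^*(L',h')\cong(L,h)$ and $F^*dV'=dV$.
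\item[(ii)] For all large $k$, the functions $\rho_k$ and $\rho_k'$ are constant on $X$ and $X'$.
\end{itemize}
\end{thm}

The second alternative cannot be removed: for the Fubini--Study metric, every germ $F$ satisfies the hypothesis. Taking products with $\mathbb P^1$ shows that indecomposability cannot be removed either.

On a fixed manifold, Taylor series can be replaced by values on a very small set. We call $E\subset X$ \emph{determining} if no nonzero holomorphic section of a power of $L\boxtimes\oo L\to X\times\oo X$ vanishes on $\{(x,x):x\in E\}$. Nonempty open sets are determining, and so are suitable sequences converging to any given point (Lemma \ref{polar}). We say that the Bergman functions \emph{agree locally} if, for all large $k$, they coincide on a fixed determining set or have the same Taylor series at a fixed point. Theorem \ref{A} remains true under this hypothesis, because of the following propagation theorem.

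\begin{thm}\label{C}
Let $h,h'$ be smooth positive metrics on $L$, and let $dV,dV'$ be any smooth positive volume forms. If the Bergman functions agree locally, then $\rho_k=\rho_k'$ on all of $X$ for all large $k$. Moreover, there is a rational function $R$ on $X\times\oo X$, regular and positive on the diagonal, such that
\begin{equation}\label{main}
\frac{h}{h'}(x)=R(x,x),\qquad B_k'=R^kB_k\quad\text{for all large }k .
\end{equation}
\end{thm}

We next turn to the convention of \cite{HX}, in which $dV=\omega^n/n!$ varies with the metric. Here the leading term of $\rho_k$ is constant, and uniqueness is not obvious even when $\rho_k$ is known everywhere.

\begin{cor}\label{D}
Let $dV=\omega^n/n!$ and $dV'=\omega'^n/n!$, and suppose that the Bergman functions agree locally. Assume that $L$ is indecomposable or that $n=1$. Then $\omega'=\gamma^*\omega$ for an automorphism $\gamma$ of $X$. If the scalar curvature of $\omega$ is not constant, then $h'$ is a constant multiple of $h$.
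\end{cor}

\begin{cor}\label{E}
Let $(X,L)$ be arbitrary and use the K\"ahler volume forms. For each large $k$ there is a dense open set $\mathcal U_k$ of smooth positive metrics with the following property. If $h\in\mathcal U_k$, and $h'$ is any smooth positive metric with $\rho_k'=\rho_k$ and $\rho_{k+1}'=\rho_{k+1}$ on $X$, then $h'$ is a constant multiple of $h$.
\end{cor}

For local data, infinitely many powers are needed; see Proposition \ref{sharp}.

Rigidity questions for Bergman functions have mostly concerned special values. Constant Bergman functions define the regular quantizations of Cahen, Gutt and Rawnsley \cite{CGR}, studied further in \cite{ALZ}, and balanced metrics are unique by Donaldson's theorem \cite{Do}. Bergman functions that are polynomial in $k$, exactly or asymptotically, are the subject of \cite{LT,LMZ,EXX,LPZ}. We know of no earlier uniqueness theorem of the above kind for arbitrary smooth metrics.

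The proofs are short and use two ideas from this literature. One is Calabi's \cite{Cal}: extend a Hermitian form off the diagonal and recover a projective embedding from it. The other, familiar from the constant and polynomial cases, is to compare two powers of $L$ in order to obtain an algebraic function. We apply the comparison to the quotient of two unknown metrics, and then study the multiplicities of the zero divisor of $B_k$ as $k$ grows.

One case remains unsettled. With the K\"ahler volume form, $n\geq2$ and $L$ decomposable, we prove uniqueness only for metrics without a \emph{fixed component} (Definition \ref{fixeddef}). For the others we obtain only \eqref{main}.

\begin{conj}
The first conclusion of Corollary \ref{D} holds for every $(X,L)$.
\end{conj}

Our results use the exact Bergman functions. They give no stability estimate, and they do not decide whether the asymptotic coefficients alone determine the metric.

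\subsection{Organization of the paper}
Section \ref{back} collects the facts we use. Theorems \ref{C} and \ref{A} are proved in Section \ref{propagation}. Section \ref{fixed} introduces fixed components and proves Theorem \ref{B}. Section \ref{kahler} contains the proofs of the corollaries and shows that finitely many powers do not suffice for local data.

\section{Background materials}\label{back}

\subsection{The Bergman kernel as an algebraic section}
Let $\oo X$ be the conjugate complex manifold. Put $\LL=L\boxtimes\oo L$, and let $\Delta_X\subset X\times\oo X$ be the diagonal. If $\{s_i\}$ is an orthonormal basis of $H^0(X,L^k)$, then
\[
B_k(z,w)=\sum_i s_i(z)\otimes\oo{s_i(w)}
\]
is a holomorphic section of $\LL^k$. Since $X$ is projective, it is algebraic, whatever the regularity of $h$. The sections $B_k(\cdot,w)$, $w\in X$, span $H^0(X,L^k)$.

Throughout, $k$ is large enough that $L^k$ is very ample. Then $\rho_k>0$, so the divisor $D_k=\dv B_k$ satisfies
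\begin{equation}\label{miss}
D_k\cap\Delta_X=\emptyset .
\end{equation}

\begin{lemma}\label{polar}
Let $U$ be a connected complex manifold and let $\sigma$ be a holomorphic section of a line bundle on $U\times\oo U$. If $z\mapsto\sigma(z,z)$ vanishes to infinite order at one point, then $\sigma=0$. In particular, nonempty open subsets of $X$ are determining, and every $p\in X$ is the limit of a determining sequence.
\end{lemma}

\begin{proof}
In local coordinates $\sigma=\sum c_{\alpha\beta}z^\alpha\bar w^\beta$, and the $c_{\alpha\beta}$ are also the Taylor coefficients of $\sigma(z,z)$. This proves the first assertion and the statement about open sets. For each $m$, the space $H^0(X\times\oo X,\LL^m)$ is finite dimensional. Hence there is a finite set $E_m$ within distance $1/m$ of $p$ such that evaluation at the points $(x,x)$, $x\in E_m$, is injective on this space. The union of the $E_m$ is the required sequence.
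\end{proof}

\subsection{The expansion on the diagonal}
We use the following standard results. Uniformly on $X$,
\begin{equation}\label{lead}
\rho_k=\Big(\frac k\pi\Big)^n\Big(\frac{\omega^n/n!}{dV}+O(k^{-1})\Big);
\end{equation}
see \cite[Chapter 4]{MM}. In particular $\rho_k^{1/k}\to1$. When $dV=\omega^n/n!$, there is a uniform expansion \cite{Ze,Ca}
\begin{equation}\label{exp}
\rho_k=\Big(\frac k\pi\Big)^n\Big(1+\frac{b_1}k+\frac{b_2}{k^2}+O(k^{-3})\Big).
\end{equation}
By Lu's formulas \cite{Lu}, $b_1$ is a nonzero universal multiple of the scalar curvature $S_\omega$. If $n=1$, then $b_2$ is a nonzero universal multiple of $\Delta_\omega S_\omega$. Here $\Delta_\omega v=\operatorname{tr}_\omega\frac{\sqrt{-1}}2\partial\bar\partial v$.

\subsection{Two uniqueness theorems}
Let $\omega'=\omega+\frac{\sqrt{-1}}2\partial\bar\partial u$ be K\"ahler. If $\omega'^n=\omega^n$, then $u$ is constant. This is Calabi's theorem, and it follows from
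\[
0=\int_Xu\,(\omega^n-\omega'^n)=\sum_{j=0}^{n-1}\int_X\frac{\sqrt{-1}}2\,\partial u\wedge\bar\partial u\wedge\omega^j\wedge\omega'^{\,n-1-j},
\]
since every term on the right is nonnegative. If instead $\omega$ and $\omega'$ both have constant scalar curvature, then $\omega'=\gamma^*\omega$ for an automorphism $\gamma$ of $X$, by the theorem of Berman and Berndtsson \cite{BB}.

\section{From one point to the whole manifold}\label{propagation}

\begin{proof}[Proof of Theorem \ref{C}]
Let $u=\phi'-\phi=\log(h/h')$, a smooth function on $X$. The quotient $B_k'/B_k$ is a rational function on $X\times\oo X$. By \eqref{miss} it is regular and positive on the diagonal, where
\begin{equation}\label{ratio}
\frac{B_k'}{B_k}=\frac{\rho_k'}{\rho_k}\,e^{ku}.
\end{equation}
Fix $\ell$ such that the hypothesis holds for all $k\geq\ell$, and set
\begin{equation}\label{R}
R=\frac PQ,\qquad P=B'_{\ell+1}B_\ell,\qquad Q=B_{\ell+1}B'_\ell .
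\end{equation}
Then $R$ is also regular and positive on the diagonal.

Suppose first that the Bergman functions coincide on a determining set $E$. By \eqref{ratio}, on $E$ we have $R=e^u$ and $B_k'/B_k=e^{ku}=R^k$. So
\[
P^kB_k-Q^kB_k',
\]
which is a holomorphic section of a power of $\LL$, vanishes at $(x,x)$ for all $x\in E$. It is therefore zero. If instead the Bergman functions have the same Taylor series at $p$, the same equalities hold to infinite order at $p$, and the section is zero by Lemma \ref{polar}. In both cases
\[
B_k'=R^kB_k\quad\text{on }X\times\oo X,\qquad k\geq\ell .
\]

Now return to \eqref{ratio}, this time at an arbitrary point $x\in X$. It gives
\[
\frac{\rho'_k(x)}{\rho_k(x)}=\big(R(x,x)e^{-u(x)}\big)^k .
\]
Take $k$th roots and let $k\to\infty$. By \eqref{lead}, the left side tends to $1$. Thus $R(x,x)=e^{u(x)}$, and $\rho_k'(x)=\rho_k(x)$ for all $k\geq\ell$.
\end{proof}

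\begin{proof}[Proof of Theorem \ref{A}]
We need only assume that the Bergman functions agree locally. By Theorem \ref{C}, $\rho_k=\rho'_k$ on $X$ for all large $k$. Since $dV=dV'$, \eqref{lead} gives $\omega^n=\omega'^n$ on $X$. By Calabi's theorem, $\log(h/h')$ is constant.
\end{proof}

\section{Recovering the manifold}\label{fixed}

\subsection{Fixed components}

\begin{defn}\label{fixeddef}
A \emph{fixed component} of $(X,L,h,dV)$ is a prime divisor $Z\subset X\times\oo X$ such that $D_k\geq kZ$ for all large $k$.
\end{defn}

For example, the Fubini--Study kernel on $\mathbb P^n$ is a constant times $\langle z,w\rangle^k$, and $\{\langle z,w\rangle=0\}$ is a fixed component.

\begin{lemma}\label{pole}
In the situation of Theorem \ref{C}, either $h/h'$ is constant or $(X,L,h,dV)$ has a fixed component.
\end{lemma}

\begin{proof}
If $R$ is not constant, it has a pole along some prime divisor $Z$. By \eqref{main},
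\[
\ord_ZB_k=\ord_ZB_k'-k\ord_ZR\geq k .\qedhere
\]
\end{proof}

\begin{lemma}\label{indec}
If $L$ is indecomposable and there is a fixed component, then $\rho_k$ is constant for all large $k$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be any nonzero effective divisor on $X\times\oo X$ that is disjoint from $\Delta_X$. For $y\in X$, its restriction $\mathcal D_y$ to $X\times\{y\}$ is an effective divisor that does not contain $y$. The numerical class of $\mathcal D_y$ does not depend on $y$. This class is nonzero, because $\mathcal D_y$ is nonempty for some $y$ and $X$ is projective. It is also nef: given an irreducible curve $C\subset X$, choose $y\in C$; then $C\not\subset\mathcal D_y$, so $\mathcal D_y\cdot C\geq0$.

Let $Z$ be a fixed component. By \eqref{miss}, the preceding paragraph applies to $Z$, so the class $M$ of $Z_y$ is nef and nonzero. If $D_k-kZ\neq0$ for some large $k$, it applies to $D_k-kZ$ too, and shows that $k(L-M)$ is nef and nonzero. Then $L\equiv M+(L-M)$ would be decomposable. Hence $D_k=kZ$ for all $k\geq\ell$, say.

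Put $A=B_{\ell+1}/B_\ell$. This is a section of $\LL$ with divisor $Z$. The function $B_k/A^k$ has no zeros or poles, so it is a constant $c_k$. Therefore $\rho_k=c_ka^k$, where $a=\rho_{\ell+1}/\rho_\ell>0$. For $x,y\in X$, the numbers $(a(x)/a(y))^k=\rho_k(x)/\rho_k(y)$ are bounded above and away from zero, by \eqref{lead}. So $a$ is constant, and so is $\rho_k$.
\end{proof}

\subsection{Extension of the local biholomorphism}
The next proposition makes no assumption on $L$ or $L'$.

\begin{prop}\label{ext}
Let $F:(X,p)\to(X',p')$ be a germ of biholomorphism such that $\rho_k-\rho_k'\circ F$ vanishes to infinite order at $p$ for all large $k$. If neither set of data has a fixed component, then alternative \textup{(i)} of Theorem \ref{B} holds.
\end{prop}

\begin{proof}
\emph{Step 1: an identity on the Zariski closure of the graph.}
Let $U$ be a connected neighborhood of $p$ on which $F$ is biholomorphic, and let $\Gamma\subset X\times X'$ be the Zariski closure of the graph of $F|_U$. Then $\Gamma$ is irreducible and maps onto both $X$ and $X'$. At this stage its dimension could be larger than $n$.

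Pull $B_k$ and $B_k'$ back to $(X\times X')\times\oo{(X\times X')}$, and define $P$ and $Q$ by \eqref{R}, with $\ell$ large. For $k\geq\ell$, both $P^kB_k$ and $Q^kB'_k$ are sections of $(\LL\otimes\LL')^{k(\ell+1)}$. In local frames, the hypothesis says that
\[
K_k'(F(z),F(z))=e^{k(\phi'(F(z))-\phi(z))}K_k(z,z)
\]
to infinite order at $p$. As in the proof of Theorem \ref{C}, Lemma \ref{polar} shows that $P^kB_k=Q^kB_k'$ on the product of the graph with its conjugate. This product is Zariski dense in $\Gamma\times\oo\Gamma$, so the identity holds there.

Let $Y\to\Gamma$ be a projective resolution of singularities that is an isomorphism over the smooth locus. Let $\pi:Y\to X$ and $\pi':Y\to X'$ be the projections, and use the same letters for the induced maps on $Y\times\oo Y$. The pull-backs of $B_k$ and $B'_k$ have no zeros on $\Delta_Y$. Hence $R=P/Q$ is a nonzero rational section of $\pi'^*\LL'\otimes\pi^*\LL^{-1}$ on $Y\times\oo Y$, and
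\begin{equation}\label{onY}
\pi'^*B'_k=R^k\,\pi^*B_k,\qquad k\geq\ell .
\end{equation}

\emph{Step 2: $R$ has no zeros or poles.}
Suppose $R$ has a pole along a prime divisor $W\subset Y\times\oo Y$. By \eqref{onY},
\[
\ord_W\pi^*B_k\geq k\qquad\text{for all }k\geq\ell .
\]
In particular $W\cap\Delta_Y=\emptyset$.

Let $Y_0\subset Y$ be a nonempty Zariski open set on which $\pi$ is a submersion. We claim that $W$ meets $Y_0\times\oo{Y_0}$. Otherwise $W$, being irreducible, lies in $(Y\setminus Y_0)\times\oo Y$ or in $Y\times\oo{(Y\setminus Y_0)}$. Since $W$ has codimension one, it is then of the form $T\times\oo Y$ or $Y\times\oo T$ for a divisor $T\subset Y$. But every such set meets $\Delta_Y$.

On $Y_0\times\oo{Y_0}$ the map $\pi$ is a submersion, and pulling back by a submersion preserves the multiplicities of divisors. So $Z=\pi(W)$ is a prime component of $D_k$, and
\[
\ord_ZB_k=\ord_W\pi^*B_k\geq k .
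\]
Since $Z$ does not depend on $k$, it is a fixed component, contrary to assumption. Exchanging the roles of $X$ and $X'$ shows that $R$ has no zeros.

\emph{Step 3: conclusion.}
Restricting $R$ to a slice $Y\times\{y_0\}$ gives a nowhere vanishing section $\tau$ of $\pi'^*L'\otimes\pi^*L^{-1}$. The holomorphic function $R/(\tau\boxtimes\bar\tau)$ is constant, and its values on $\Delta_Y$ show that the constant is positive. After rescaling $\tau$, we have $R=\tau\boxtimes\bar\tau$. Identify $\pi^*L$ with $\pi'^*L'$ by means of $\tau$. Then \eqref{onY} reads
\begin{equation}\label{equal}
\pi^*B_k=\pi'^*B'_k .
\end{equation}
Fixing the second variable and taking linear spans, we get
\[
\pi^*H^0(X,L^k)=\pi'^*H^0(X',L'^k).
\]
A basis of this space defines Kodaira embeddings $\Phi$ of $X$ and $\Phi'$ of $X'$ with $\Phi\circ\pi=\Phi'\circ\pi'$. As $\pi$ and $\pi'$ are surjective, the two embeddings have the same image. Thus $\widetilde F=\Phi'^{-1}\circ\Phi$ is a biholomorphism with $\widetilde F\circ\pi=\pi'$.

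It follows that $\Gamma$ is the graph of $\widetilde F$. So $\widetilde F$ extends $F$, we have $Y\cong X$, and $\tau$ identifies $L$ with $\widetilde F^*L'$. Under these identifications, \eqref{equal} gives $\rho_k/\rho'_k=e^{k(\phi'-\phi)}$. By \eqref{lead}, $\phi'=\phi$. Hence $\rho_k=\rho_k'$, and \eqref{lead} now gives $dV=dV'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If neither set of data has a fixed component, apply Proposition \ref{ext}. Otherwise, by symmetry and Lemma \ref{indec}, we may assume that $\rho_k$ equals a constant $c_k$ for all $k\geq\ell$. Enlarging $\ell$ if necessary, we have
\[
K_k'(z,z)=c_ke^{k\phi'(z)}
\]
to infinite order at $p'$ for all $k\geq\ell$.

Let $A'=c_\ell B'_{\ell+1}/(c_{\ell+1}B'_\ell)$, a rational section of $\LL'$. Then $B'_k=c_kA'^k$ to infinite order at $p'$ along the diagonal. Clearing denominators and using Lemma \ref{polar}, we see that this identity holds on all of $X'\times\oo{X'}$. So $\rho_k'=c_ka'^k$ on $X'$, where $a'(z)=A'(z,z)e^{-\phi'(z)}>0$. Both $c_k^{1/k}$ and $(\rho_k')^{1/k}$ tend to $1$, by \eqref{lead}. Therefore $a'=1$ and $\rho_k'=c_k$, which is alternative (ii).
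\end{proof}

\section{The K\"ahler volume form and finitely many powers}\label{kahler}

\subsection{Proof of Corollary \ref{D}}
By Theorem \ref{C}, $\rho_k=\rho_k'$ on $X$ for all large $k$, and $u=\log(h/h')$ is real analytic. By \eqref{exp}, $b_1=b_1'$ and $b_2=b_2'$. In particular $S_\omega=S_{\omega'}$; call this function $S$. If $S$ is constant, the theorem of Berman and Berndtsson gives $\gamma$. Suppose now that $S$ is not constant. We must show that $u$ is constant.

Assume first that $L$ is indecomposable. By \eqref{exp}, $\rho_k$ is not constant for large $k$. So there is no fixed component, by Lemma \ref{indec}, and $u$ is constant by Lemma \ref{pole}.

Assume next that $n=1$. The equality $b_2=b_2'$ says that
\[
\frac{\sqrt{-1}\,\partial\bar\partial S}{\omega}=\frac{\sqrt{-1}\,\partial\bar\partial S}{\omega'} .
\]
Since $X$ is compact and $S$ is not constant, $\partial\bar\partial S\neq0$ on a nonempty open set. On that set $\omega=\omega'$, that is, $u$ is harmonic. Being real analytic, $u$ is harmonic on $X$, and hence constant. \qed

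\subsection{Proof of Corollary \ref{E}}
Let $k\geq2$ be such that $L^k$ and $L^{k+1}$ are very ample. Fix a basis $\{s_i\}$ of $H^0(X,L^k)$, and let $G(h)$ be its Gram matrix. The derivative of $G$ along $\phi+tv$ at $t=0$ is
\[
v\longmapsto\Big(\int_X\langle s_i,s_j\rangle_{h^k}\,(\Delta_\omega v-kv)\,dV\Big)_{i,j}.
\]
The operator $\Delta_\omega-k$ is invertible on $C^\infty(X,\mathbb R)$, because $\Delta_\omega\leq0$. The functions $\langle s_i,s_j\rangle_{h^k}$ are linearly independent, by Lemma \ref{polar}. So the derivative maps onto the space of Hermitian matrices. Restricting $G$ to finite dimensional slices, we conclude that $G$ is an open map.

The coefficients of $B_k$ in the basis $\{s_i\otimes\bar s_j\}$ are the entries of $G(h)^{-1}$, up to transposition. By Bertini's theorem, the divisor of $\sum c_{ij}s_i\otimes\bar s_j$ is reduced for all matrices $(c_{ij})$ outside a proper algebraic set $\Sigma$. The Hermitian matrices in $\Sigma$ form a closed nowhere dense subset of the Hermitian matrices. Let $\mathcal U_k$ consist of the metrics whose coefficient matrix is not in $\Sigma$. This set is open and dense, and $D_k$ is reduced for $h\in\mathcal U_k$.

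Let $h\in\mathcal U_k$ and let $h'$ be as in the statement. Define $R$ by \eqref{R} with $\ell=k$. By \eqref{ratio}, on the diagonal we have $R=h/h'$ and $B_k'=R^kB_k$. The second identity holds everywhere, by Lemma \ref{polar}. A pole of $R$ would give a component of $D_k$ of multiplicity at least $k\geq2$. So $R$ has no poles, and $h/h'$ is constant. \qed

\subsection{Finitely many powers do not suffice for local data}

\begin{prop}\label{sharp}
Let $U\subset X$ be a nonempty open set that is not dense, and let $K\geq1$. Use either a fixed volume form or the K\"ahler volume forms. Arbitrarily close to any smooth positive metric $h$ there are two smooth positive metrics that are not proportional, that equal $h$ on $U$, and whose Bergman functions coincide on $U$ for all $k\leq K$.
\end{prop}

\begin{proof}
Let $N=\sum_{k\leq K}\big(\dim H^0(X,L^k)\big)^2$. Choose an $(N+1)$-dimensional space of real smooth functions supported outside the closure of $U$. Take a sphere centered at the origin of this space, small enough that $he^{-v}$ is positive for every $v$ on it. The Gram matrices of $he^{-v}$ for $k\leq K$ define a continuous map from this $N$-sphere to $\mathbb R^N$. By the Borsuk--Ulam theorem, there is a $v$ on the sphere for which $he^{-v}$ and $he^{v}$ have the same Gram matrices, and so the same kernels $B_k$, for $k\leq K$. Both metrics equal $h$ on $U$, so their Bergman functions coincide there. They are not proportional, because $v\neq0$ and $v$ vanishes on $U$.
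\end{proof}

\begin{thebibliography}{LMZ}

\bibitem[ALZ]{ALZ} C. Arezzo, A. Loi and F. Zuddas, \emph{On homothetic balanced metrics}, Ann. Global Anal. Geom. 41 (2012), 473--491.

\bibitem[BB]{BB} R. Berman and B. Berndtsson, \emph{Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics}, J. Amer. Math. Soc. 30 (2017), 1165--1196.

\bibitem[CGR]{CGR} M. Cahen, S. Gutt and J. Rawnsley, \emph{Quantization of K\"ahler manifolds I: geometric interpretation of Berezin's quantization}, J. Geom. Phys. 7 (1990), 45--62.

\bibitem[Cal]{Cal} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. 58 (1953), 1--23.

\bibitem[Ca]{Ca} D. Catlin, \emph{The Bergman kernel and a theorem of Tian}, in: Analysis and geometry in several complex variables (Katata, 1997), Birkh\"auser, 1999, 1--23.

\bibitem[Ch1]{Ch1} M. Christ, \emph{Upper bounds for Bergman kernels associated to positive Hermitian line bundles with smooth metrics}, arXiv:1308.0062.

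\bibitem[Ch2]{Ch2} M. Christ, \emph{Off-diagonal decay of Bergman kernels: on a conjecture of Zelditch}, arXiv:1308.5644.

\bibitem[Do]{Do} S. K. Donaldson, \emph{Scalar curvature and projective embeddings, I}, J. Differential Geom. 59 (2001), 479--522.

\bibitem[EXX]{EXX} P. Ebenfelt, M. Xiao and H. Xu, \emph{Bergman kernels over polarized K\"ahler manifolds, Bergman logarithmic flatness, and a question of Lu--Tian}, arXiv:2510.22169.

\bibitem[HX]{HX} H. Hezari and H. Xu, \emph{Quantitative upper bounds for Bergman kernels associated to smooth K\"ahler potentials}, arXiv:1807.00204.

\bibitem[LMZ]{LMZ} A. Loi, R. Mossa and F. Zuddas, \emph{Finite TYCZ expansions and cscK metrics}, J. Math. Anal. Appl. 484 (2020).

\bibitem[LPZ]{LPZ} A. Loi, M. Palmieri and F. Zuddas, \emph{The Szeg\H{o} log-term and local rigidity of K\"ahler--Einstein polarizations of compact Hermitian symmetric spaces}, arXiv:2611.12708.

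\bibitem[Lu]{Lu} Z. Lu, \emph{On the lower order terms of the asymptotic expansion of Tian--Yau--Zelditch}, Amer. J. Math. 122 (2000), 235--273.

\bibitem[LT]{LT} Z. Lu and G. Tian, \emph{The log term of the Szeg\H{o} kernel}, Duke Math. J. 125 (2004), 351--387.

\bibitem[MM]{MM} X. Ma and G. Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Progress in Mathematics 254, Birkh\"auser, 2007.

\bibitem[Ti]{Ti} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. 32 (1990), 99--130.

\bibitem[Ze]{Ze} S. Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian}, Internat. Math. Res. Notices (1998), no. 6, 317--331.

\end{thebibliography}

\end{document}
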